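\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{property}{Property}
\newtheorem{claim}{Claim}

\DeclareMathOperator\pchr{path-\chi}
\DeclareMathOperator\tchr{tree-\chi}
\let\le\leqslant
\let\ge\geqslant
\setlist[enumerate]{label=\textup{(\roman*)},noitemsep}

\begin{document}

\title[HARDNESS OF TREE-$\chi$ AND PATH-$\chi$]
{Tree-chromatic Number Two is Hard to Distinguish from Logarithmic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Tree-decomposition, shift graph, hardness of approximation}

\begin{abstract}
We show that it is NP-hard to distinguish $N$-vertex graphs which have a
path-decomposition with bipartite bags from graphs in which every
tree-decomposition has a bag of chromatic number $\Omega(\log N)$.
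This proves a conjecture of Huynh, Reed, Wood and Yepremyan in a strong form.
We also show that path-chromatic number~$2$ is NP-hard to distinguish from
any larger constant, even when a tree-decomposition with bipartite bags is given.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{tree-decomposition} of a finite graph $G$ consists of a tree $T$
and a \textit{bag} $B_t\subseteq V(G)$ for each node $t$ of $T$, subject to
two conditions:
\begin{enumerate}
\item[(T1)] the nodes whose bags contain a given vertex form a non-empty
subtree of $T$;
\item[(T2)] any two adjacent vertices lie in a common bag.
\end{enumerate}
For $X\subseteq V(G)$, we write $\chi(X)$ for the chromatic number of the
subgraph induced by $X$. The \textit{chromatic number} of the decomposition
is the largest of the numbers $\chi(B_t)$. Seymour~\cite{Sey} defined the
\textit{tree-chromatic number} $\tchr(G)$ by minimizing this quantity over all
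tree-decompositions, and the \textit{path-chromatic number} $\pchr(G)$ by
minimizing over those in which $T$ is a path. These parameters satisfy
\[
\omega(G)\le\tchr(G)\le\pchr(G)\le\chi(G).
\]

In each of the three inequalities, the left side can be $2$ while the right
side is arbitrarily large. Seymour~\cite{Sey} showed this for the first
inequality using graphs of large girth, and for the third using shift graphs.
Huynh and Kim~\cite{HK} showed that the second inequality can be strict.
The unbounded separation is due to Barrera-Cruz, Felsner, M\'esz\'aros, Micek,
Smith, Taylor and Trotter~\cite{BFM}.

These results leave open whether a good decomposition can be found when one
exists. There are reasons to hope so. Bipartite graphs are easy to recognize,
and so are graphs of tree-width at most $k$, for each fixed $k$~\cite{Bod}.
When bags are measured by their independence number and the optimum is a
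constant, a decomposition within a constant factor of the optimum can be found
in polynomial time~\cite{DFG}.

Huynh, Reed, Wood and Yepremyan~\cite{HRWY} showed that $\tchr$ and $\pchr$
are NP-hard to approximate within a factor $N^{\varepsilon}$ on $N$-vertex
graphs, for some $\varepsilon>0$. In their instances, both parameters are
polynomially large. For constant values, they showed that it is NP-complete to
decide whether either parameter is at most $6$, and they conjectured that $6$
can be replaced by $2$. Their reduction takes the join of two copies of a
graph, so its output contains $K_4$ and it cannot reach the value $2$.
Recently, Fei, Minzer and Wang~\cite{FMW}, using a reduction of Guruswami and
Sandeep~\cite{GS}, proved that $3$-colorable graphs are NP-hard to color with
any constant number of colors. Combined with the join, this makes the value $6$
hard to distinguish from any larger constant. We know of no earlier gap
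between a constant and a growing function of $N$.

We will prove the conjecture with a logarithmic gap:
\emph{it is NP-hard to distinguish $N$-vertex graphs $H$ with $\pchr(H)\le2$
from those with $\tchr(H)\ge(\lg N)/120$}, where $\lg$ is the logarithm to
base $2$. So unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm
approximates either parameter within any function of its true value.
The logarithm has a natural meaning here. Every tree-decomposition has a bag
whose removal leaves components with at most half of the vertices, so
$\tchr(H)\le2$ implies $\chi(H)\le2+2\lg N$. Thus the decomposition with a single
bag already has chromatic number $O(\log N)$, and our result says that it is
hard to improve on this guarantee by more than a constant factor. We make no
attempt to optimize that factor.

The proof is combinatorial, and the only hardness result it needs is
Zuckerman's theorem on the chromatic number~\cite{Zuc}. The main idea is a
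gadget which we call a \textit{cable}. It is built from a graph $G$ and has
length $2K$. If $\chi(G)\le K$, the two ends of the cable can be pulled apart in
a path-decomposition with bipartite bags, however large $K$ may be. In general,
every set separating the ends has chromatic number at least
$\frac12\lg(\chi(G)/K)-1$. A gap between two large chromatic numbers is
thereby converted into a gap starting at~$2$.

Finally, we place cables in the binary tree construction of~\cite{BFM} and
obtain a computational version of that separation. For every $k$, it is
NP-hard to distinguish $\pchr(H)\le2$ from $\pchr(H)>k$, even when $H$ is
given with a tree-decomposition whose bags are bipartite.

\section{Arc Graphs, Approximate Coloring and Binary Trees}

This section collects the known results we need. We write
$[q]=\{1,\dots,q\}$. An \textit{interval model} of a graph assigns to each vertex
a non-empty closed bounded interval of $\mathbb R$, so that adjacent vertices
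receive intersecting intervals. The \textit{bag at $t\in\mathbb R$} is the set
of vertices whose intervals contain $t$. Listing the bags at the endpoints from
left to right gives a path-decomposition. Conversely, a path-decomposition
gives an interval model with integer endpoints, each bag of which is contained
in an original bag. So $\pchr(G)\le k$ if and only if $G$ has an interval model
with $k$-colorable bags.

A \textit{height function} of a graph $G$ is a proper coloring
$h:V(G)\to[q]$. We write each edge as an \textit{arc} $(a,b)$ with $h(a)<h(b)$,
and say that it \textit{leaves} $a$ and \textit{enters} $b$. The
\textit{arc graph} $S(G)$ has the arcs as its vertices, and its edges are the
pairs of the form $(a,b),(b,c)$. When $G$ is the complete graph on $[m]$ and $h$
is the identity, this is the \textit{shift graph} $S_m$. The following lemma goes
back to Erd\H{o}s and Hajnal~\cite{EH} and to Harner and Entringer~\cite{HE}.
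Arc graphs were previously used in hardness proofs for coloring by Krokhin,
Opr\v{s}al, Wrochna and \v{Z}ivn\'y~\cite{KOWZ} and in~\cite{GS}.

\begin{lemma}\label{lem:arc}
For every graph $G$ with a height function, $\chi(G)\le2^{\chi(S(G))}$.
\end{lemma}

\begin{proof}
Color $S(G)$ properly, and label each vertex of $G$ with the set of colors of the
arcs entering it. The color of an arc $(a,b)$ is in the label of $b$ but not in
the label of $a$.
\end{proof}

We say that it is \textit{NP-hard to distinguish} graphs of one kind from graphs
of another when a deterministic polynomial-time algorithm maps satisfiable
instances of 3-SAT to graphs of the first kind, and unsatisfiable instances to
graphs of the second kind. The first theorem below is the gap form of a result
of Zuckerman~\cite{Zuc}, who derandomized a reduction of Feige and
Kilian~\cite{FK}. The second, including the bound on the degree, is due to
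Khot~\cite{Kho}.

\begin{theorem}\label{thm:zuc}
For every $\varepsilon\in(0,1/2)$, it is NP-hard to distinguish $n$-vertex graphs
$G$ with $\chi(G)\le n^{\varepsilon}$ from those with
$\chi(G)\ge n^{1-\varepsilon}$.
\end{theorem}

\begin{theorem}\label{thm:khot}
For every sufficiently large integer $K$, there is an integer $\Delta$ such that,
among graphs $G$ of maximum degree at most $\Delta$, it is NP-hard to distinguish
those with $\chi(G)\le K$ from those with $\chi(G)\ge K^{(\log K)/25}$.
\end{theorem}

Theorem~\ref{thm:khot} and the rest of this section are used only for our second
result. Let $T_d$ be the rooted tree of binary strings of length at most $d$,
drawn with the empty string at the bottom. The \textit{left tree above $x$}
consists of the strings beginning with $x0$, and the \textit{right tree above $x$}
consists of those beginning with $x1$. A \textit{strong copy} of $T_s$ in $T_d$
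is the image of an injection $T_s\to T_d$ which preserves both of these relations.

A ``$V$'' is a triple $(x,y,z)$ with $y$ in the left tree above $x$ and $z$ in
the right tree above $x$. Its \textit{low point} is $x$, and its
\textit{end points} are $y$ and $z$. Let $\Lambda_d$ be the graph on the $V$'s of
$T_d$ in which two $V$'s are adjacent when the low point of one is an end point
of the other. This graph was introduced by Seymour~\cite{Sey} and is called $G_d$
in~\cite{BFM}. We say that $V$ \textit{precedes $V'$ at $w$} when the low point
of $V$ is in the left tree above $w$ and the low point of $V'$ is in the right
tree above $w$.

We need two results of Barrera-Cruz et al.\footnote{Theorem~\ref{thm:V-model}
describes the decomposition constructed for Theorem~3.1 of~\cite{BFM}.
Theorem~\ref{thm:V-ramsey} is Property~4 in Section~3 of that paper, whose proof
involves only the $V$'s. It is obtained there with $s=4\cdot2^k$; other values of
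$s$ follow by increasing $k$ and passing to a subtree.}~\cite{BFM}.
The second rests on Milliken's Ramsey theorem for trees~\cite{Mil}.

\begin{theorem}\label{thm:V-model}
For every $d\ge1$, the graph $\Lambda_d$ has an interval model with bipartite bags
in which the interval of $V$ lies strictly to the left of the interval of $V'$
whenever $V$ precedes $V'$ at some node.
\end{theorem}

\begin{theorem}\label{thm:V-ramsey}
For all positive integers $k$ and $s$, there is an integer $d$ with the following
property. Given an interval model of $\Lambda_d$ with $k$-colorable bags, there
is a strong copy $T'$ of $T_s$ in $T_d$ such that, after reflecting the model if
necessary, the interval of $V$ lies strictly to the left of the interval of $V'$
whenever all entries of $V$ and $V'$ are in $T'$ and $V$ precedes $V'$ at a node
of $T'$.
\end{theorem}

\section{Approximating Tree-chromatic Number and Path-chromatic Number}

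We can now state the two main results precisely.

\begin{theorem}\label{thm:main}
It is NP-hard to distinguish $N$-vertex graphs $H$ with $\pchr(H)\le2$ from those
with $\tchr(H)\ge(\lg N)/120$. Here $N$ may be required to exceed any given
constant.
\end{theorem}

\begin{theorem}\label{thm:second}
For every integer $k\ge2$, it is NP-hard to distinguish graphs $H$ with
$\pchr(H)\le2$ from those with $\pchr(H)>k$, even when $H$ is given together with
a tree-decomposition of chromatic number at most $2$.
\end{theorem}

A decomposition with at most $N$ bags, together with a coloring of each bag,
certifies an upper bound on either parameter. So Theorem~\ref{thm:main} shows that
deciding $\tchr(H)\le k$ and deciding $\pchr(H)\le k$ are NP-complete for every
fixed $k\ge2$. The case $k=2$ is the conjecture from~\cite{HRWY}.

Both proofs use the same gadget. Let $G$ be a graph with a height function
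$h:V(G)\to[q]$, and let $K$ be a positive integer. The \textit{cable}
$C(G,h,K)$ has an \textit{inner vertex} $(j,e)$ for each $j\in\{0,1,\dots,2K\}$
and each arc $e$ of $G$. We call $j$ the \textit{layer} of this vertex. The cable
also has \textit{left terminals} $\ell_1,\dots,\ell_q$ and
\textit{right terminals} $r_1,\dots,r_q$. Its edges are as follows:
\begin{enumerate}
\item $(j,e)$ is adjacent to $(j,e')$ when $e$ and $e'$ are adjacent in $S(G)$;
\item $(j-1,e)$ is adjacent to $(j,e)$ for each $j\in[2K]$;
\item if $e$ enters a vertex of height $i$, then $(0,e)$ is adjacent to $\ell_i$
and $(2K,e)$ is adjacent to $r_i$.
\end{enumerate}
Reversing the layers and exchanging each $\ell_i$ with $r_i$ is an automorphism
of the cable.

We need two properties of cables. The first says that a cable is hard to cut
when $\chi(G)$ is much larger than $K$. Given a set $X$, call a vertex $b$ of $G$
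\textit{open} in the cable if there is a walk from $\ell_{h(b)}$ to $r_{h(b)}$ all
of whose internal vertices are inner vertices not in $X$.

\begin{property}\label{prop:cut}
If the inner vertices in $X$ induce a $k$-colorable graph, then the vertices of
$G$ which are not open induce a graph of chromatic number at most $K4^{k+1}$.
\end{property}

\begin{proof}
For $j\in[2K]$, let $Z_j$ be the set of arcs $e$ for which $(j-1,e)\in X$ or
$(j,e)\in X$. Each layer is a copy of $S(G)$, so $Z_j$ induces a $2k$-colorable
subgraph of $S(G)$. Let $U_j$ be the set of vertices of $G$ whose entering arcs
all lie in $Z_j$, and let $U'_j$ be the set of those whose leaving arcs all lie
in $Z_j$. Every arc with both ends in $U_j$ belongs to $Z_j$, so
Lemma~\ref{lem:arc} gives $\chi(U_j)\le4^k$. Likewise $\chi(U'_j)\le4^k$. The
union of these $4K$ sets therefore has chromatic number at most $K4^{k+1}$.

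Let $b$ be a vertex outside this union. For each $j\in[2K]$, choose an arc $e_j$
entering $b$ and an arc $e'_j$ leaving $b$, neither of them in $Z_j$. Then
\begin{multline*}
\ell_{h(b)},\ (0,e_1),\ (1,e_1),\ (1,e'_1),\ (1,e_2),\ (2,e_2),\ (2,e'_2),\ \dots,\\
(2K-1,e_{2K}),\ (2K,e_{2K}),\ r_{h(b)}
\end{multline*}
is a walk showing that $b$ is open.
\end{proof}

The second property says that when $\chi(G)\le K$, the cable can be stretched out
using only bipartite bags.

\begin{property}\label{prop:stretch}
If $\chi(G)\le K$, then the graph induced by the inner vertices has an interval
model such that:
\begin{enumerate}
\item for each arc $e=(a,b)$, the interval of $(0,e)$ is $[-h(b),-h(a)]$ and the
interval of $(2K,e)$ is $[h(a),h(b)]$;
\item every bag has a proper $2$-coloring in which, for each terminal, all
neighbors of that terminal in the bag have the same color.
\end{enumerate}
\end{property}

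\begin{proof}
Fix a proper coloring $p:V(G)\to[2K-1]$, which need not be related to $h$. For a
vertex $a$ of $G$ and a layer $j$, let $\sigma_j(a)\in\{-1,0,1\}$ be the sign of
$j-p(a)$. Since $p$ is proper, the two ends of an arc never both have sign $0$.
The interval of $(j,(a,b))$ is given by the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccc}
 & \sigma_j(b)=-1 & \sigma_j(b)=0 & \sigma_j(b)=1\\ \hline
\sigma_j(a)=-1 & [-h(b),\,-h(a)] & [-h(b),\,h(b)] & [1-h(a),\,h(b)]\\
\sigma_j(a)=0 & [-h(b),\,-h(a)] & & [h(a),\,h(b)]\\
\sigma_j(a)=1 & [-h(b),\,h(a)-1] & [-h(b),\,h(b)] & [h(a),\,h(b)]
\end{array}
\]
All signs are $-1$ in layer $0$ and all are $1$ in layer $2K$, so (i) holds.

We first check that adjacent vertices receive intersecting intervals. The interval
of $(j,(a,b))$ contains $-h(b)$ when $\sigma_j(b)\le0$, and it contains $h(b)$ when
$\sigma_j(b)\ge0$. The sign of $b$ changes by at most one between consecutive
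layers. This accounts for the edges between layers.

Now consider the edge joining $(j,(a,b))$ and $(j,(b,c))$. If $\sigma_j(b)=0$,
then the first interval contains both $h(b)$ and $-h(b)$, and the second contains
one of them. If $\sigma_j(b)=1$, then the first interval contains both $h(b)-1$ and
$h(b)$, since $1\le h(a)<h(b)$. By the last row of the table, the second interval
contains one of them. The case $\sigma_j(b)=-1$ is symmetric. So we have an
interval model.

It remains to prove (ii). All endpoints are integers, so the bag at $t$ is
contained in the bag at $\lfloor t\rfloor$, and we may assume that $t$ is an
integer. Replacing $j$ by $2K-j$ and $p$ by $2K-p$ negates all signs and reflects
all intervals, so we may also assume that $t\ge0$. If $(j,(a,b))$ is in the bag at
$t$, then the table shows that:
\begin{enumerate}
\item[(B1)] $t\le h(b)$;
\item[(B2)] if $h(a)\le t$, then $\sigma_j(b)\ge0$;
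\item[(B3)] if $t<h(a)$, then $\sigma_j(a)\ne0$ and $\sigma_j(b)\ne\sigma_j(a)$.
\end{enumerate}
In the situation of (B3), either $\sigma_j(a)=1$ and $p(a)<j\le p(b)$, or else
$\sigma_j(a)=-1$ and $p(b)\le j<p(a)$.

For each arc $(a,b)$ with $t\le h(b)$, define
\[
f(a,b)=
\begin{cases}
0&\text{if }h(b)=t,\\
1&\text{if }h(a)\le t<h(b),\\
0&\text{if }t<h(a)\text{ and }p(a)<p(b),\\
1&\text{if }t<h(a)\text{ and }p(a)>p(b).
\end{cases}
\]
Give each vertex $(j,e)$ of the bag the color $f(e)+j$ modulo $2$. Since $f$ does
not depend on the layer, the edges between layers are properly colored.

Suppose that $(j,(a,b))$ and $(j,(b,c))$ are both in the bag. By (B1), we have
$t\le h(b)$. If $t=h(b)$, then $f(a,b)=0$ and $f(b,c)=1$. Otherwise $t<h(b)$, and
(B3) applied to $(b,c)$ leaves two cases.

If $\sigma_j(b)=1$, then $p(b)<p(c)$ and $f(b,c)=0$. Here either $h(a)\le t$, or
(B3) gives $\sigma_j(a)=-1$ and $p(a)>p(b)$. Either way, $f(a,b)=1$.

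If $\sigma_j(b)=-1$, then $p(b)>p(c)$ and $f(b,c)=1$. Here (B2) forces $t<h(a)$,
and then (B3) gives $\sigma_j(a)=1$ and $p(a)<p(b)$. So $f(a,b)=0$.

The coloring is therefore proper. The bag contains no vertex of layer $0$, and
hence no neighbor of a left terminal. A neighbor $(2K,(a,b))$ of $r_i$ in the bag
satisfies $h(a)\le t\le h(b)=i$. Its color is $0$ if $i=t$ and $1$ if $i>t$, so it
depends only on $i$. This proves (ii).
\end{proof}

We now prove Theorem~\ref{thm:main}. We need a graph which forces every
tree-decomposition of small chromatic number to cut cables.

Let $G$ be a graph on $[n]$ produced by Theorem~\ref{thm:zuc} with
$\varepsilon=1/4$. We may assume that $n$ exceeds any given constant, and in
particular that $n\ge2^{40}$. Indeed, a smaller instance can be solved by
exhaustive search and replaced by a large edgeless or complete graph. Let $h$ be
the identity, so that $q=n$, and set
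\[
K=\lfloor n^{1/4}\rfloor,\qquad k=\lfloor(\lg n)/40\rfloor,\qquad m=2^{4k}+1.
\]
The shift graph $S_m$ has at most $2^{8k}$ vertices, and $\chi(S_m)\ge4k+1$ by
Lemma~\ref{lem:arc}.

The \textit{frame} is the graph with vertex set $V(S_m)\times\{0,1,\dots,n\}$ and
two kinds of edges. We join $(u,i)$ to $(u',i)$ whenever $uu'$ is an edge of
$S_m$, and we join $(u,0)$ to $(u,i)$ for every $i\in[n]$. For each unordered pair
$\{u,u'\}$ of distinct vertices of $S_m$, we take a new copy of $C(G,h,K)$ and
identify its terminals $\ell_i$ and $r_i$ with $(u,i)$ and $(u',i)$, respectively,
for all $i\in[n]$. Call the resulting graph $H$.

There are at most $2^{16k-1}\le n^{2/5}/2$ cables, each with at most
$(2K+1)n^2/2$ inner vertices. So $H$ can be constructed in polynomial time, and its
number $N$ of vertices satisfies
\[
n<N\le(n+1)n^{1/5}+n^{2/5+1/4+2}\le n^3.
\]

\begin{claim}\label{cl:yes}
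If $\chi(G)\le K$, then $\pchr(H)\le2$.
\end{claim}

\begin{proof}
Let $u=(x,y)$ be a vertex of $S_m$, where $1\le x<y\le m$. Assign the interval
$[x,y]$ to $(u,0)$, and the interval $[x+\frac12,y+\frac12]$ to each $(u,i)$ with
$i\in[n]$. This is an interval model of the frame. If the adjacent vertices
$((x,y),i)$ and $((y,z),i)$ are both in the bag at $t$, then $y=\lfloor t\rfloor$.
So we obtain a proper $2$-coloring of this bag by giving $((x,y),i)$ the color $1$
when exactly one of the statements $x=\lfloor t\rfloor$ and $i=0$ holds, and the
color $0$ otherwise.

The \textit{window} of $u=(x,y)$ is the set of reals $t$ with $y<t<y+\frac12$. For
such $t$, all the vertices $(u,i)$ with $i\in[n]$ are in the bag at $t$, and none of
their neighbors in the frame is. Indeed, the interval of $(u,0)$ ends at $y$, the
interval of $((y,z),i)$ starts at $y+\frac12$, and the interval of $((w,x),i)$ ends
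at $x+\frac12<y$.

For the cable belonging to $\{u,u'\}$, choose a closed interval of positive length
in the window of $u$, and another in the window of $u'$. Call these the
\textit{ports} of the cable. We choose all ports of all cables to be pairwise
disjoint. By the symmetry of the cable, we may assume that the port $P$ at its left
terminals lies to the left of the port $P'$ at its right terminals. Take an
increasing homeomorphism of $\mathbb R$ mapping $[-n,-1]$ onto $P$ and $[1,n]$ onto
$P'$, and apply it to the intervals from Property~\ref{prop:stretch}.

The intervals in layer $0$ now lie in $P$, which is contained in the interval of
every left terminal. The same holds for layer $2K$, the port $P'$ and the right
terminals. Doing this for every cable gives an interval model of $H$.

Consider its bag at $t$. If $t$ is in no port, then the bag has no edge between a
terminal and an inner vertex, so it induces a disjoint union of bipartite graphs.
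Otherwise $t$ is in exactly one port, and all such edges belong to one end of one
cable. The terminals at that end have no other neighbors in the bag. By
Property~\ref{prop:stretch}(ii), the $2$-coloring of the inner vertices of this
cable extends to them. So the bag is again bipartite.
\end{proof}

\begin{claim}\label{cl:no}
If $\chi(G)>K2^{18k+1}$, then $\tchr(H)>k$.
\end{claim}

\begin{proof}
Suppose that $H$ has a tree-decomposition whose bags are $k$-colorable, and root
its tree. We first find a bag which splits copy $0$ of $S_m$ into two parts of
large chromatic number, as in Seymour's separation lemma~\cite{Sey}.

For a node $t$, let $D_t$ be the set of vertices of $H$ which occur only in bags at
$t$ and its descendants, and let $A_t=\{u\in V(S_m):(u,0)\in D_t\}$. At the root,
$A_t=V(S_m)$. Choose $t$ as far from the root as possible subject to $\chi(A_t)>k$.
The set $D_t\setminus B_t$ is the union of the sets $D_{t'}$ over the children $t'$
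of $t$, and there are no edges between these sets. Each child satisfies
$\chi(A_{t'})\le k$, so $\chi(A_t)\le k+\chi(B_t)\le2k$. In particular, $t$ is not
the root.

Let $X$ be the bag at the parent of $t$. Then $X$ is disjoint from $D_t$ and
contains every neighbor of $D_t$ outside $D_t$. The set
$A'=\{u\in V(S_m):(u,0)\notin D_t\cup X\}$ satisfies
\[
\chi(A')\ge(4k+1)-2k-k>k.
\]

Apply Property~\ref{prop:cut} to $X$ in every cable. The vertices of $G$ which fail
to be open in at least one cable induce a graph of chromatic number at most
\[
2^{16k-1}\cdot K4^{k+1}=K2^{18k+1}<\chi(G).
\]
So some vertex $i\in[n]$ of $G$ is open in all cables.

The set $\{u:(u,i)\in X\}$ is $k$-colorable in $S_m$, while $A_t$ and $A'$ are not.
Hence there are $u\in A_t$ and $u'\in A'$ with $(u,i)\notin X$ and
$(u',i)\notin X$. We can now walk from $(u,0)$ to $(u,i)$, through the cable of
$\{u,u'\}$ to $(u',i)$, and on to $(u',0)$, without meeting $X$. This walk starts
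in $D_t$ and ends outside $D_t$, which is a contradiction.
\end{proof}

If $\chi(G)\le n^{1/4}$, then $\pchr(H)\le2$ by Claim~\ref{cl:yes}. On the other
hand, $K2^{18k+1}\le2n^{7/10}<n^{3/4}$. So if $\chi(G)\ge n^{3/4}$, then
Claim~\ref{cl:no} gives
\[
\tchr(H)\ge k+1>\frac{\lg n}{40}\ge\frac{\lg N}{120}.
\]
This completes the proof of Theorem~\ref{thm:main}.

\medskip
We turn to Theorem~\ref{thm:second}. This time the frame is the graph of $V$'s, and
cables take over the role which the $Y$-shaped subtrees play in~\cite{BFM}.

Fix $k\ge2$. Choose $K$ large enough for Theorem~\ref{thm:khot} and so that
$K^{(\log K)/25}>K4^{k+1}$. Let $\Delta$ be given by that theorem, let
$q=\Delta+1$, and let $d$ be given by Theorem~\ref{thm:V-ramsey} for $k$ and
$s=2q+1$. All these numbers are constants. Given a graph $G$ of maximum degree at
most $\Delta$, we compute a height function $h:V(G)\to[q]$ greedily.

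A \textit{ladder} in $T_d$ consists of nodes $u_i,v_i$ and $V$'s $L_i,R_i$, for
$i\in[q]$, such that:
\begin{enumerate}
\item the low point of $L_i$ is in the left tree above $u_i$, and $v_i$ is in the
right tree above $u_i$;
\item the low point of $R_i$ is in the right tree above $v_i$, and if $i>1$, then
$u_{i-1}$ is in the left tree above $v_i$.
\end{enumerate}
Each term of the sequence
\begin{equation}\label{eq:order}
L_q,\ L_{q-1},\ \dots,\ L_1,\ R_1,\ R_2,\ \dots,\ R_q
\end{equation}
then precedes the next term at one of the nodes $u_i$ or $v_i$. There is a ladder in
$T_{2q+1}$: take $u_i=(10)^{q-i}$ and $v_i=u_i1$, with low points $u_i0$ and $v_i1$.
Consequently, every strong copy of $T_{2q+1}$ contains a ladder.

We form $H$ from $\Lambda_d$ by adding a new copy of $C(G,h,K)$ for each ladder in
$T_d$, identifying $\ell_i$ with $L_i$ and $r_i$ with $R_i$ for all $i\in[q]$. The
number of ladders is constant, so this takes polynomial time.

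\begin{claim}\label{cl:tree}
A tree-decomposition of $H$ with bipartite bags can be constructed in polynomial
time.
\end{claim}

\begin{proof}
We assign a subtree of $T_d$ to each vertex of $H$. A $V$ receives the path between
its end points. An inner vertex $(j,(a,b))$ of the cable of a ladder receives the
smallest subtree containing $u_{h(a)}$ and the low points of $L_{h(b)}$ and
$R_{h(b)}$. Since $h(a)<h(b)$, these three nodes are pairwise incomparable. They
are the maximal nodes of the subtree, and its lowest node is $u_{h(b)}$.

The two ends of an edge between layers receive the same subtree. For every other
edge of $H$, the lowest node of one of the two subtrees is a maximal node of the
other. This is their only common node, and it is the lowest node of exactly one of
them. In particular, we have a tree-decomposition.

Regard the $V$'s as having layer $0$. In the bag at a node $t$, give a vertex of
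layer $j$ the color $j+1$ modulo $2$ if $t$ is the lowest node of its subtree, and
the color $j$ modulo $2$ otherwise. Terminals are joined only to the even layers $0$
and $2K$, so the preceding paragraph shows that this coloring is proper.
\end{proof}

\begin{claim}\label{cl:yes2}
If $\chi(G)\le K$, then $\pchr(H)\le2$.
\end{claim}

\begin{proof}
Start with the interval model of $\Lambda_d$ from Theorem~\ref{thm:V-model}. For
each ladder, the intervals of the $V$'s in~\eqref{eq:order} are pairwise disjoint
and occur in the listed order. So some increasing homeomorphism of $\mathbb R$ sends
$-i$ into the interval of $L_i$ and $i$ into the interval of $R_i$, for all
$i\in[q]$. Apply it to the intervals from Property~\ref{prop:stretch}, and use the
images for the inner vertices of the cable of this ladder. By
Property~\ref{prop:stretch}(i), we obtain an interval model of $H$.

Given a bag, first $2$-color its $V$'s. The bag contains at most one terminal of
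each cable. By Property~\ref{prop:stretch}(ii), we can extend the coloring to the
inner vertices of each cable in turn, exchanging the two colors within that cable
if necessary.
\end{proof}

\begin{claim}\label{cl:no2}
If $\chi(G)>K4^{k+1}$, then $\pchr(H)>k$.
\end{claim}

\begin{proof}
Suppose that $H$ has an interval model with $k$-colorable bags. Apply
Theorem~\ref{thm:V-ramsey} to its restriction to $\Lambda_d$, and take a ladder in
the resulting strong copy of $T_{2q+1}$. After a possible reflection, the intervals
of the $V$'s in~\eqref{eq:order} are pairwise disjoint and occur in the listed
order.

Let $X$ be the bag at a point strictly between the intervals of $L_1$ and $R_1$.
Then $X$ contains no terminal of the cable of this ladder, and it meets every walk
from $L_i$ to $R_i$, for each $i\in[q]$. So no vertex of $G$ is open in this cable.
Property~\ref{prop:cut} now gives $\chi(G)\le K4^{k+1}$, a contradiction.
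\end{proof}

By the choice of $K$, Theorem~\ref{thm:second} follows from
Theorem~\ref{thm:khot} and Claims~\ref{cl:tree}, \ref{cl:yes2} and~\ref{cl:no2}.

\begin{thebibliography}{99}

\bibitem{BFM}
F.~Barrera-Cruz, S.~Felsner, T.~M\'esz\'aros, P.~Micek, H.~Smith, L.~Taylor and
W.~T.~Trotter, Separating tree-chromatic number from path-chromatic number,
\textit{J. Combin. Theory Ser. B} \textbf{138} (2019), 206--218.

\bibitem{Bod}
H.~L.~Bodlaender, A linear-time algorithm for finding tree-decompositions of small
treewidth, \textit{SIAM J. Comput.} \textbf{25} (1996), 1305--1317.

\bibitem{DFG}
C.~Dallard, F.~V.~Fomin, P.~A.~Golovach, T.~Korhonen and M.~Milani\v{c},
Computing tree decompositions with small independence number,
in \textit{Proc. ICALP 2024}.

\bibitem{EH}
P.~Erd\H{o}s and A.~Hajnal, On chromatic number of infinite graphs, in
\textit{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 83--98.

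\bibitem{FMW}
Y.~Fei, D.~Minzer and S.~Wang, On the hardness of $4$-to-$1$ games with perfect
completeness, arXiv:2610.12378 (2026).

\bibitem{FK}
U.~Feige and J.~Kilian, Zero knowledge and the chromatic number,
\textit{J. Comput. System Sci.} \textbf{57} (1998), 187--199.

\bibitem{GS}
V.~Guruswami and S.~Sandeep, $d$-to-$1$ hardness of coloring $3$-colorable graphs
with $O(1)$ colors, in \textit{Proc. ICALP 2020}.

\bibitem{HE}
C.~C.~Harner and R.~C.~Entringer, Arc colorings of digraphs,
\textit{J. Combin. Theory Ser. B} \textbf{13} (1972), 219--225.

\bibitem{HK}
T.~Huynh and R.~Kim, Tree-chromatic number is not equal to path-chromatic number,
\textit{J. Graph Theory} \textbf{86} (2017), 213--222.

\bibitem{HRWY}
T.~Huynh, B.~Reed, D.~R.~Wood and L.~Yepremyan, Notes on tree- and path-chromatic
number, in \textit{2019--20 MATRIX Annals}, Springer, 2021; arXiv:2002.05363.

\bibitem{Kho}
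S.~Khot, Improved inapproximability results for MaxClique, chromatic number and
approximate graph coloring, in \textit{Proc. FOCS 2001}, 600--609.

\bibitem{KOWZ}
A.~Krokhin, J.~Opr\v{s}al, M.~Wrochna and S.~\v{Z}ivn\'y, Topology and adjunction
in promise constraint satisfaction, \textit{SIAM J. Comput.} \textbf{52} (2023),
38--79.

\bibitem{Mil}
K.~R.~Milliken, A Ramsey theorem for trees,
\textit{J. Combin. Theory Ser. A} \textbf{26} (1979), 215--237.

\bibitem{Sey}
P.~Seymour, Tree-chromatic number,
\textit{J. Combin. Theory Ser. B} \textbf{116} (2016), 229--237.

\bibitem{Zuc}
D.~Zuckerman, Linear degree extractors and the inapproximability of Max Clique and
Chromatic Number, \textit{Theory Comput.} \textbf{3} (2007), 103--128.

\end{thebibliography}

\end{document}
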